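\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\chl}{\ensuremath{\chi_{_\ell}}}
\newcommand{\lm}{\ensuremath{\lambda}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Partial List Colorings]
  {The Logarithmic Loss in Partial List Colorings Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15}
\begin{abstract}
  Give each vertex of an $n$-vertex graph with list-chromatic number $s$
  a list of $t<s$ colors.
  Albertson, Grossman, and Haas conjectured that at most $\frac{(s-t)n}{s}$
  vertices need be left uncolored.
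  Noel found a graph that exceeds this number by a factor of $\frac{15}{14}$,
  while a theorem of Chappell implies that the factor is never more than $1+\ln s$.
  We prove that Chappell's bound has the right order:
  over graphs with list-chromatic number at most $s$,
  the worst factor is $\Theta(\log s)$.
  As a corollary of the construction, we find the same logarithmic law
  for graphs of bounded order and for graphs of bounded independence number.
\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Throughout, $n$ is the number of vertices of a graph $G$,
and $\alpha$ is its independence number.
We call $G$ \emph{$s$-choosable} if, however lists of $s$ colors are given to its
vertices, it has a proper coloring from these lists.
The least such $s$ is the \emph{list-chromatic number} $\chl$,
a parameter due to Vizing~\cite{Viz} and to Erd\H os, Rubin, and Taylor~\cite{ERT}.

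With shorter lists, some vertices may have to stay uncolored.
We write $\lm_t$ for the largest number such that, for every assignment of lists of
size $t$, some $\lm_t$ vertices can be properly colored from their lists.
For ordinary coloring, the $t$ largest classes of an optimal coloring
contain at least $\frac{tn}{\chi}$ vertices. This suggests the following.

\begin{conjecture}[Albertson, Grossman, \& Haas {\cite{AGH}}] \label{J:agh}
For $0<t<\chl$, we have $n-\lm_t\le\left(1-\frac{t}{\chl}\right)n$.
\end{conjecture}

The conjecture is true when $t$ divides $\chl$~\cite{HHM},
and it is true for claw-free graphs and for graphs with $n\le2\chi+1$~\cite{JMR}.
Chappell~\cite{Cha} proved that every $s$-choosable graph satisfies
$\lm_t\ge q_{s,t}\,n$ for $0<t<s$, where $q_{s,t}$ is the root in $(0,1)$ of
\[
1-x=\left[1-\frac{1-x}{s-t}\right]^t,
\]
and that $\frac67\cdot\frac ts<q_{s,t}\le\frac ts$.
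Recently Noel~\cite{Noe} disproved the conjecture, using a graph with
$n=14$, $\chl=3$, and $\lm_2\le9$.

It remains to ask how far from the truth the conjecture is.
For a graph with at least one edge, we define
\[
\rho(G):=\max_{0<t<\chl}\ \frac{n-\lm_t}{\left(1-\frac{t}{\chl}\right)n}.
\]
The conjecture says that $\rho\le1$. Noel's graph has $\rho\ge\frac{15}{14}$.
Chappell's theorem gives $\rho\le1+\ln\chl$; the logarithm appears because
his proof covers independent sets by randomly chosen colors.

We will show that this logarithm cannot be removed or replaced by any more slowly
growing function. Our graphs have at most $3\chl$ vertices,
so for $t=\chl-1$ the conjecture allows only three uncolored vertices.
In fact, on the order of $\log\chl$ vertices must be left uncolored.

\section{The Results} \label{S:results}

\begin{theorem} \label{T:main}
There is a constant $\gamma>0$ such that the following holds for all sufficiently large $k$.
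Let $t\ge2^{50k}$ be a multiple of $2k$, and let $s=t+1$.
Then there is a graph with $\chl=s$, $n\le3s$, and $\alpha\le7^k$, for which
\[
n-\lm_t\ge\gamma k.
\]
\end{theorem}

We prove Theorem~\ref{T:main} in Sections~\ref{S:lemmas}--\ref{S:choose}.
It determines the order of the worst error in Conjecture~\ref{J:agh}.

\begin{corollary} \label{C:order}
As $x\to\infty$, the supremum of $\rho(G)$ is $\Theta(\log x)$ over each of the
following classes: graphs with $\chl\le x$, graphs with $n\le x$, and graphs with $\alpha\le x$.
\end{corollary}

It also shows that, for $t=s-1$, the proportion of uncolored vertices in Chappell's
theorem is best possible up to a constant factor.

\begin{corollary} \label{C:chappell}
There is a constant $\gamma'>0$ such that, for infinitely many $s$, some graph with $\chl=s$ has
$n-\lm_{s-1}\ge\gamma'(1-q_{s,s-1})\,n$.
\end{corollary}

\begin{remark}
We do not determine the leading constant in Corollary~\ref{C:order}.
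Our examples need $s-1$ to have a divisor of order $\log s$, and they improve on
the example of the complete graph only when $s-t=O(\log s)$.
In particular, we leave open the best constant that can replace
$\frac67$ in Chappell's theorem.
\end{remark}

To obtain both corollaries, take $k=\lfloor\frac1{51}\log_2x\rfloor$,
and let $t$ be the least multiple of $2k$ that is at least $2^{50k}$.
The graph of Theorem~\ref{T:main} lies in all three classes and has $\rho\ge\gamma k/3$,
and $\ln s=O(k)$.
The matching upper bounds come from the next lemma and the inequality $\chl\le n$.

\begin{lemma} \label{L:upper}
Let $\chl=s>t>0$, and let $u=s-t$. Then
\[
1-q_{s,t}\le\left(1+\ln\frac su\right)\frac us
\qquad\text{and}\qquad
n-\lm_t\le(2+2\ln\alpha)\frac{un}{s}.
\]
\end{lemma}

\begin{proof}
Put $z=1-q_{s,t}$. Then $z\ge\frac us$ and $z\le e^{-tz/u}$.
Hence $z\le\frac ut\ln\frac1z\le\frac ut\ln\frac su$.
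The first bound follows, since
$\frac st\ln\frac su=\ln\frac su+\frac ut\ln(1+\frac tu)$.

For the second we use Chappell's argument with a different probability.
Let $y=\frac ut\ln\alpha$. The bound is trivial unless $t\ge s/2$ and $y\le1$.
Add the same $u$ new colors to all the lists, and color $G$.
Let $I_1,\dots,I_u$ be the classes of the new colors.
Independently, each original color keeps its own class with probability $1-y$.
Otherwise it picks a random $I_j$, and is offered to the vertices of $I_j$
that have it in their lists.
The expected number of uncolored vertices is at most
$yn+u\alpha e^{-yt/u}=yn+u$. As $n\ge s$, this suffices.
\end{proof}

Here is an outline of the construction.
A large complete multipartite graph confines us, in effect, to a palette of $\frac32s$ colors.
We join it to a small graph, which must be colored using few colors of this palette.
The hard lists of size $t$ consist of $2k$ out of $3k$ equal groups of colors.
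Lists of size $t+1$ cannot have this form, because $2k$ does not divide $t+1$.
If many colors depart from the form, then each of them lets us save a little.
If only a few do, then these few nearly cover an independent set that would otherwise need $k+1$ colors.
In both cases we save on the order of $k$ colors.

\section{Three Lemmas} \label{S:lemmas}

Let $K_{3*r}$ be the complete $r$-partite graph with parts of size three,
which we call \emph{triples}.
Kierstead~\cite{Kie} proved that its list-chromatic number is $\lceil(4r-1)/3\rceil$.
We need a stability version of this result.
The method of merging two vertices of a part and applying Hall's theorem
is that of~\cite{Kie,NWWZ}.

\begin{lemma} \label{L:palette}
Let $s$ be sufficiently large, and let $R\le\sqrt s$ and $r\le\frac34s$ be positive integers.
Give the vertices of $K_{3*r}$ lists of size $s$. Then one of the following holds.
\begin{enumerate}
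\item[(a)] The graph remains colorable when any set $U$ of at most $R$ colors is deleted from the lists.
\item[(b)] There are disjoint sets of colors $P$ and $S_0$, with $|S_0|<4R$ and
$|P|=\lceil\frac32(s-|S_0|)\rceil$, such that the graph remains colorable when we delete
any set $U$ of at most $R$ colors satisfying
\[
|U\cap P|+2|U\cap S_0|\le|P|-2r+2|S_0|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Kierstead's theorem we may assume $r>0.7s$.
Choose a maximal collection of triples, each with a color common to its three lists,
these colors being distinct. Let $S_0$ be the set of these colors.
If $|S_0|\ge4R$, then, given $U$, we color $3R$ of the chosen triples with their
colors, avoiding $U$.
The other lists keep at least $s-4R\ge\frac43(r-3R)$ colors, and (a) holds.

So assume $|S_0|<4R$, and put $s'=s-|S_0|$.
In each unchosen triple, delete $S_0$ and trim the lists to size $s'$.
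No color is then common to the three lists.
Call such a triple \emph{wide} if its lists have at least $1.51s$ colors in all,
and \emph{narrow} otherwise.

\smallskip
\emph{Case 1: there are at least $h=\lceil s^{2/3}\rceil$ wide triples.}
We prove (a). Delete $U$, and trim all lists to size $\sigma=s-5R$.
The lists of a wide triple $\{x,y,z\}$ now have $f\ge1.505\sigma$ colors in all.
Let $a_x$ be the number of colors common to $y$ and $z$, and let
$\pi_x=\sigma-a_y-a_z$ be the number of colors private to $x$; similarly for $y$ and $z$.
Thus $f=3\sigma-a_x-a_y-a_z$.
We color the triple at random, always choosing uniformly within the set of colors named.

If $f\ge2\sigma$, then with probability $a_x/\sigma$ we give $y$ and $z$ a common color,
and likewise for the other two pairs, these three events being disjoint.
Any remaining vertex gets a private color.
Each of the $f$ colors is used with probability $1/\sigma$.

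If $f<2\sigma$, let $w=(2\sigma-f)/4$, so that $\pi_x+4w=a_x$.
We single out one vertex, choosing $x$ with probability $2(\pi_x+2w)/f$;
these probabilities sum to $1$.
The other two vertices get a common color.
The vertex $x$ gets a private color, a color shared with $y$, or a color shared with $z$,
with probabilities in the ratio $\pi_x:w:w$.
Each of the $f$ colors is used with probability $2/f$.

In both cases no color has probability above $1.33/\sigma$.
Color $h$ wide triples independently in this way.
By Hoeffding's inequality, with probability $1-o(1)$ no list contains more than
$1.331h$ of the colors used.
The expected number of these triples that share a color with another is $O(h^2/s)=o(h)$,
and we uncolor all such triples.
For some outcome there remain $r-h+o(h)$ triples, whose lists have at least $s-5R-1.331h$ unused colors.
Kierstead's theorem completes the coloring.

\smallskip
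\emph{Case 2: there are fewer than $h$ wide triples.}
Let $r_1$ be the number of narrow triples.
Call a color \emph{double} in a triple if it lies in two of the lists.
A narrow triple has at least $\lceil\frac32s'\rceil$ colors in all, at least $1.48s$ double colors,
and at least $0.48s$ colors common to any two of its lists.
Let $P_0$ be the set of colors that are double in at least $0.1s$ narrow triples.

If $|P_0|<1.2s$, then we put $P=\emptyset$ and prove (a).
Otherwise we prove (b), with $P$ chosen as follows.
If $P_0$ has at least $\lceil\frac32s'\rceil$ colors, let $P$ be a subset of that size.
If not, extend $P_0$ greedily to a set $P$ of that size by colors $c_1,\dots,c_d$,
where $c_j$ lies in a list of a narrow triple $T_j$ and the $T_j$ are distinct.
Here $d\le0.31s$.

Let $U$ be given. Each chosen triple whose color is not in $U$ receives that color.
We color the other chosen triples and the wide triples one at a time, avoiding $U\cup S_0$.
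Each needs at most two colors of $P$: either two of its lists share an available color,
or its available lists are disjoint and so contain a color outside $P$.
Let $U'$ consist of $U$ and the colors used so far.
Then $|U'|=o(s)$, and in the case of (b) we have $|P\setminus U'|\ge2r_1$.

In each narrow triple we merge two vertices, intersecting their lists.
We do this so that the merged lists have distinct representatives outside $U'$,
and so that the unmerged vertex of $T_j$ has $c_j$ in its list.
This can be done greedily, treating the $T_j$ first.
Each narrow triple now has two disjoint lists, which together contain all its double colors.

It suffices to find distinct representatives outside $U'$ for these $2r_1$ lists.
Suppose that a family $Q$ of them, with union $\Gamma$, has $|\Gamma\setminus U'|<|Q|$.
Then $Q$ contains an unmerged list, so $|Q|>r$.
Hence $Q$ contains both lists of some triple, so $|Q|>1.47s$.
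Thus $Q$ omits fewer than $0.03s$ lists, which gives $P_0\subseteq\Gamma$.
Also, $Q$ contains both lists of $r_2\ge0.72s$ triples, and $|\Gamma|\le1.51s$.
Counting the double colors of these triples gives
\[
1.48s\cdot r_2\le|P_0|\,r_2+1.51s\cdot0.1s,
\]
so $|P_0|>1.2s$, and we are in the case of (b).
Now $\Gamma$ contains all of $P$, except for at most one $c_j$ for each omitted list.
Therefore $|\Gamma\setminus U'|\ge|P\setminus U'|-(2r_1-|Q|)\ge|Q|$, a contradiction.
\end{proof}

From now on $k$ is large, and constants implied by $O(\cdot)$ are absolute.
The elements of $T=\{1,\dots,3k\}$ are called \emph{types}, and the $k$-subsets of $T$ are called \emph{labels}.
The number $M$ of labels satisfies $3^k\le M\le(27/4)^k$.
Each label is disjoint from $\Delta=\binom{2k}{k}$ others.
A \emph{partition} always means a partition of $T$ into three labels.

We use Filmus's version~\cite[Thm.~3.1]{Fil} of the Friedgut--Kalai--Naor theorem.
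For labels it says the following. Let $x_i(X)$ be the indicator of $i\in X$.
Suppose that a $\{0,1\}$-valued function on labels is within $\varepsilon$, in mean square,
of an affine function of the $x_i$, where $\varepsilon$ is below an absolute constant.
Then it differs from one of $0,1,x_i,1-x_i$ on an $O(\varepsilon)$ fraction of the labels.
Combining such a theorem with an eigenvalue bound is a standard route to stability; see~\cite{Fri}.

\begin{lemma} \label{L:type}
Let $f$ be a $\{0,1\}$-valued function on labels with $f(X)+f(Y)+f(Z)\ge1$ for every
partition $(X,Y,Z)$, and let $\varepsilon=\E f-\frac13$.
Then, for some type $i$, the functions $f$ and $x_i$ differ on an $O(\varepsilon)$ fraction of the labels.
\end{lemma}

\begin{proof}
For a random partition, let $\Sigma=f(X)+f(Y)+f(Z)$.
Since $\Sigma-1\in\{0,1,2\}$ has mean $3\varepsilon$, we have $\varepsilon\ge0$ and $\Var\Sigma\le6\varepsilon$.
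Write $f=\sum_jf_j$ in the eigenspaces of the Kneser graph on labels; here $f_0+f_1$ is affine.
The normalized eigenvalues are $\omega_j=(-1)^j\binom{2k-j}{k-j}/\Delta$ (see~\cite{Lov}), and
\[
\Var\Sigma=3\sum_{j\ge1}(1+2\omega_j)\,\E f_j^2.
\]
We have $\omega_1=-\frac12$, and $\omega_j\ge-\frac18$ for $j\ge2$.
So $f$ is within $\frac83\varepsilon$ of an affine function.
If $\varepsilon$ is small, then Filmus's theorem applies, and the mean of $f$ rules out $0$, $1$, and $1-x_i$.
Otherwise the claim is trivial.
\end{proof}

Our last lemma supplies a test in the spirit of the self-correction of linear functions~\cite{BLR}.
Let $\F$ be the field of order $4$, and let $V$ be a vector space over $\F$ with $m$ elements.
A \emph{net} has the $4m$ \emph{points} $(\ell,\psi)\in\F\times V$, divided into four \emph{groups} according to $\ell$.
Its $m^2$ \emph{lines} are the sets $\{(\ell,\psi+\ell\varphi):\ell\in\F\}$, for $\psi,\varphi\in V$.
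Each point is on $m$ lines, and these have different values of $\varphi$.
A net with a label on each point and each line is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] The labels of any line and of its four points cover $T$.
\item[(A2)] The labels of two distinct lines share at most $0.95k$ types.
\item[(A3)] Some type lies in the label of no point. For each group, some type
lies in the label of no line and of no point outside that group.
\end{enumerate}

\begin{lemma} \label{L:net}
There is a constant $\eta>0$ such that $m=4^{\lfloor\eta k\rfloor}$ is at most $2^{k/40}$
and the following holds.
There is a probability distribution on a set of at most $3M^2$ admissible nets such that,
if we choose a net from it, then a uniform point $y$, and then two distinct uniform lines
$\Lambda,\Lambda'$ through $y$, then for all labels $X,Y$ and all $i\in X$:
\begin{enumerate}
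\item[(N1)] with probability at least $\frac1{40M}$, the line $\Lambda$ has label $X$ and no point of $\Lambda$ has $i$ in its label;
\item[(N2)] with probability at most $\frac{800}{M^2}$, the labels of $\Lambda$ and $y$ are $X$ and $Y$;
\item[(N3)] with probability at most $\frac{800}{M^2}$, the labels of $\Lambda$ and $\Lambda'$ are $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose five distinct \emph{special} types $j_\ell$, for $\ell\in\F\cup\{\infty\}$, at random.
Call the other types \emph{ordinary}.
For each ordinary $i$, choose a linear map $h_i\colon V\to\F$ and elements $a_i,b_i\in\F$,
all uniformly and independently.
The \emph{core} of the point $(\ell,\psi)$ consists of $j_\ell$ and the ordinary $i$ with $h_i(\psi)+a_i+\ell b_i=0$.
The core of the line with parameters $\psi,\varphi$ consists of $j_\infty$ and the ordinary $i$ with $h_i(\varphi)+b_i=0$.

Independently for each point and line, we extend its core to a label by adding uniformly random ordinary types.
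There is one exception: if the core has more than $0.8k$ types, then we say it \emph{overflows},
and we use its special type together with $k-1$ uniformly random ordinary types.
Property (A3) always holds.
If no core overflows, then (A1) holds, because
\[
h_i(\psi+\ell\varphi)+a_i+\ell b_i=\bigl(h_i(\psi)+a_i\bigr)+\ell\bigl(h_i(\varphi)+b_i\bigr).
\]

A core has expected size about $0.75k$, so it overflows with probability $e^{-\Omega(k)}$.
Consider two lines whose cores do not overflow, and fix the label of the first.
The second receives at least $0.2k$ added types from a pool of at least $2.1k$,
more than half of which lies outside the first label.
By the hypergeometric tail bound, this pair violates (A2) with probability $e^{-\Omega(k)}$.
So, if $\eta$ is small, then with probability $1-o(1)$ no core overflows and the net is admissible.
We will condition on this event.

Before conditioning, and given the special types, each label is uniform among
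$\binom{3k-5}{k-1}\ge M/20$ possibilities.
The labels of a point and a line are independent, thanks to the $a_i$.
The labels of two lines with different $\varphi$ are also independent, since
$h_i(\varphi)+b_i$ and $h_i(\varphi')+b_i$ are.
Conditioning at most doubles probabilities, which gives (N2) and (N3).

For a fixed line, an ordinary type lies in its core and in the core of none of its points
with probability $\frac3{16}$.
Given cores that do not overflow, each of the four points adds this type with probability less than $\frac12$, independently.
So, after conditioning, the expected number of types in the label of the line and of none of its points
is at least $(\frac9{256}-o(1))k\ge\frac k{40}$.
The distribution is invariant under permutations of $T$, and (N1) follows.

Finally, (N1)--(N3) concern only $kM+2M^2$ probabilities.
By Carath\'eodory's theorem, a distribution on at most $3M^2$ of the nets reproduces all of them.
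\end{proof}

\section{The Construction} \label{S:graph}

Fix $m$ and the nets of Lemma~\ref{L:net}.
Choose a constant $\delta>0$ so small that $d=\lfloor\delta k\rfloor$ satisfies
\begin{equation} \label{E:d}
\binom{2k+d}{d}\le\sqrt m.
\end{equation}
Let $p=\lfloor\beta k\rfloor$, where $\beta>0$ is a constant that is sufficiently small in terms of $\delta$.
No implied constant below depends on $\beta$.

We define a graph $H$, with a label on each vertex, by listing its nonadjacent pairs.
All other pairs are adjacent.

There are $p$ disjoint \emph{blocks}.
A block contains an independent set $B$, with one vertex for each label,
and a copy of the points of each of our nets.
Two points in different groups of the same net are nonadjacent.
For each line of each net in the block, the vertex of $B$ with the label of that line
is nonadjacent to its four points.
By (A2), each vertex of $B$ corresponds to at most one line of each net.
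Let $W$ be the union of the blocks; then $|W|\le p(M+12mM^2)\le M^3$.

For each $w\in W$ and each label $X$, we add $\Delta M^3$ \emph{test vertices} with label $X$,
said to be \emph{owned} by $w$.
Two test vertices are nonadjacent when their labels are disjoint.
A test vertex is nonadjacent to its owner when their labels are disjoint.
This completes $H$.

Let $N$ be the number of test vertices and $N'$ the number of points in $H$. Put
\[
b=\frac N2+\frac{N'}4+pk,\qquad R=2M^8,\qquad r=\left\lfloor\frac{3t}4-\frac b2\right\rfloor.
\]
Then $b$ is an integer, and $b\le|V(H)|\le R\le\sqrt t$.
Let $G$ be the join of $H$ and $K_{3*r}$.
Label the vertices of each triple by the parts of a partition.
We have $n\le3s$.
An independent set of $H$ has at most three vertices if it contains a test vertex,
and otherwise at most $m+4$ if it contains a point. Hence $\alpha=M\le7^k$.

A set of vertices \emph{misses} a type if that type lies in none of its labels.

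\begin{lemma} \label{L:hard}
The graph $G$ has $n-\lm_t\ge\frac p4-1$.
\end{lemma}

\begin{proof}
Take $\tau=t/(2k)$ colors of each type, making $\frac32t$ colors in all.
Give each vertex the $t$ colors whose types are not in its label.
Given a partial coloring, regard each uncolored vertex as a further class.
Every class is independent and misses a type.
We show that there are at least $2r+b+\frac p4$ classes.
Since $2r+b\ge\frac32t-1$, this proves the lemma.

Each triple needs two classes of its own.
In $H$, give weight $\frac12$ to test vertices, $\frac14$ to points, and $0$ to the other vertices.
A class with two test vertices has no third vertex, since the three labels would form a partition.
A class with one test vertex contains at most its owner besides.
A class with no test vertex has at most four points, and by (A1) at most three if it meets some $B$.
So every class has weight at most $1$, and a class meeting some $B$ has weight at most $\frac34$.
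No class meets two blocks.

Fix a block. Let $a$ be the number of classes contained in $B$,
and let $a'$ be the number of other classes meeting $B$.
As the total weight is $\frac N2+\frac{N'}4$, it suffices to show that $a+\frac{a'}4\ge k+\frac14$.

We may assume $a=k-j$ with $j\ge0$, and we must show that $a'\ge4j+1$.
Choose a set $A$ of $k-j$ types such that each of the $a$ classes misses a type in $A$.
The $\binom{2k+j}{j}$ vertices of $B$ whose labels contain $A$ lie in the other $a'$ classes.
Each of these classes contains a test vertex or a point.
So it contains at most $m$ vertices of $B$, and by (A2) any two of their labels share at most $0.95k$ types.
If $j<k/20$, then $a'\ge\binom{2k+j}{j}\ge4j+1$.
If $j\ge k/20$, then $a'\ge3^j/m\ge(3/\sqrt2)^j\ge4j+1$.
\end{proof}

In particular, $G$ is not $t$-choosable.
Theorem~\ref{T:main} now follows from Lemma~\ref{L:hard} and the lemma of the next section.

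\section{Choosability} \label{S:choose}

\begin{lemma} \label{L:choose}
The graph $G$ is $s$-choosable.
\end{lemma}

\begin{proof}
Let each vertex $v$ have a list $L(v)$ of size $s$, and apply Lemma~\ref{L:palette} to the triples.
In case (a), we give the vertices of $H$ distinct colors and then color the triples.
So assume (b). Note that $|P|\le\frac32t+2$.

Let a color have \emph{cost} $1$ if it is in $P$, and cost $2$ if it is in $S_0$.
All other colors are \emph{free}, with cost $0$.
The cost of a coloring of $H$ is the total cost of the colors it uses.
By (b) and the choice of $r$, it suffices to color $H$ at cost at most
\begin{equation} \label{E:budget}
b+1+\tfrac12|S_0|.
\end{equation}
We will color $H$ one class at a time, always with a color not yet used.
Before any step, fewer than $R$ colors have been used.

\medskip
\emph{Step 1: the test vertices.}
We claim that, if at most $8M^3$ test vertices have been colored and $j$ remain,
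then those that remain can be colored last, at cost at most $\frac j2+1$.

There are $|W|\Delta M^3$ test vertices with each label.
So we can split all the test vertices into nonadjacent pairs,
with $|W|M^3\ge16M^3$ pairs for each pair of disjoint labels.
Removing the colored vertices leaves at most $8M^3$ vertices unpaired.
Suppose two of them have labels $X$ and $X'$.
Choose a label $Y$ disjoint from $X$, and a label $Y'$ disjoint from $X'\cup Y$.
Break up a pair labeled $Y,Y'$ to form pairs labeled $X,Y$ and $X',Y'$.
Repeating this, we pair all the remaining vertices but at most one.

Each vertex has at least $s-5R$ unused colors outside $S_0$.
Thus the two vertices of a pair either share such a color, or have more than $|P|$ such colors between them, one of which is free.
Either way the pair costs at most $1$. This proves the claim.

A \emph{bonus} is a free color together with a test vertex having that color,
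or a color of $P$ together with three test vertices that have it and whose labels form a partition.
Using a bonus reduces the bound $\frac N2+1$ on the cost of the test vertices by $\frac12$.
Choose a maximal family of bonuses with distinct colors and disjoint vertex sets,
and let $S_1$ be its set of colors.
If $|S_1|\ge2|W|$, then we use $2|W|$ bonuses and give the vertices of $W$ distinct colors outside $S_0$,
at total cost at most $\frac N2+1$.
So assume $|S_1|<2|W|$.

Put $C=P\setminus S_1$ and $x=|S_0|+|S_1|+1$; then $x\le5R$.
Call a test vertex \emph{live} if it is in none of the chosen bonuses.
Every $w\in W$ owns live vertices of every label.
By maximality, each live vertex has at least $s-x$ colors in $C$, and
no color of $C$ is common to three live vertices whose labels form a partition.

A color $c\notin S_0\cup S_1$ \emph{absorbs} $w\in W$ if $c\in L(w)$ and
either $c$ is free, or $c$ is common to two live vertices owned by $w$
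whose labels form a partition with that of $w$.
In this case we can color $w$ at no extra cost: if $c$ is not free, then we use it on the two test vertices as well.
Bonuses and absorptions together color at most $8|W|\le8M^3$ test vertices,
so the claim above will always apply.

\medskip
\emph{Step 2: assigning types to the colors.}
Fix a live vertex $z_X$ for each label $X$.
For $c\in C$, let $f_c(X)$ be the indicator of $c\notin L(z_X)$.
Lemma~\ref{L:type} applies to $f_c$; we call the type that it yields the \emph{type of $c$}.
A color of $C$ is \emph{expected} at a vertex if its type is not in the label of that vertex.
Let $\err(v)$ be the set of colors of $C$ that are expected at $v$ but not in $L(v)$,
or are in $L(v)$ but not expected.
Since
\[
\sum_{c\in C}\left(\E f_c-\tfrac13\right)\le\tfrac23|C|-(s-x)\le x+1,
\]
the average of $|\err(z_X)|$ over all labels $X$ is $O(x)$.

Suppose that the labels of $v,z,z'$ form a partition, that each of these vertices has at least $s-j$ colors in $C$,
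and that at most $j$ colors of $C$ are common to all three, where $j\ge1$.
Since $2|C|\le3s+1$, all but $O(j)$ colors of $C$ lie in exactly two of the three lists.
Each color is expected at exactly two of the vertices. Hence
\[
|\err(v)|\le|\err(z)|+|\err(z')|+O(j).
\]

Apply this first to a live vertex $v$ and two of the $z_Y$, and average over the partitions containing the label of $v$.
Then apply it to a vertex of $W$ and two live vertices that it owns, and average again.
The Kneser graph is regular, so averaging over disjoint labels preserves means.
We obtain a nonnegative function $h$ on labels, of mean $O(x)$, such that
\begin{equation} \label{E:err}
|\err(w)|\le h(X)+O(x+j)
\end{equation}
whenever $w\in W$ has label $X$ and is absorbed by at most $j$ colors.

Let $\mu_i$ be the number of colors of $C$ of type $i$, and write $\mu(A)=\sum_{i\in A}\mu_i$.
As $|\err(z_X)|=O(Mx)$, we have $\mu(T\setminus X)\ge s-O(Mx)$ for every label $X$.
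Summing over a partition and using $|C|\le\frac32t+2$ shows that $\mu(X)=\frac t2+O(Mx)$ for every $X$.
Comparing labels that differ in one type gives $\mu_i=\tau+O(Mx)$, where $\tau=t/(2k)$.

\medskip
\emph{Step 3: a basic coloring.}
Call $w\in W$ \emph{wild} if more than $R$ colors absorb it.
A wild vertex can always be colored at no extra cost.
By~\eqref{E:err}, the sets $\err(w)$ for the other $w\in W$ have total size $O(M^4R)=O(M^{12})$,
which is $o(\tau)$.
So each type has more than $R$ colors lying in none of these sets. Therefore:
\begin{equation} \label{E:miss}
\text{\itshape an independent subset of $W$ that misses a type costs at most $1$.}
\end{equation}

By (A3) and~\eqref{E:miss}, the points of a net can be colored at cost $m$,
using any $m$ classes that take one point from each group.
Each label misses one of any $k+1$ given types, so each $B$ costs at most $k+1$.
Using all the bonuses, we color $H$ at cost at most
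\begin{equation} \label{E:basic}
\frac N2+1-\frac{|S_1|}2+\frac{N'}4+p(k+1)=b+1+p-\frac{|S_1|}2.
\end{equation}
This is within~\eqref{E:budget} if $|S_0|+|S_1|\ge2p$. So assume $x\le2p$.

\medskip
\emph{Step 4: saving one color in each block.}
A color \emph{helps} a block if it absorbs a vertex of the block,
or if it is in $C$ and is common to the four points of some line in the block and the vertex of $B$ with the label of that line.

A color that helps a block lets us color one vertex $v\in B$ at no extra cost.
This is clear if it absorbs $v$.
If it is common to $v$ and the points of a line, then these five vertices form one of the $m$ classes of that net.
If it absorbs a point, then take a line through this point, and let $v$ have the label of the line.
By (A3), the vertex $v$ and the other three points miss a type, so they can form one of the $m$ classes.
Now every other label misses one of the $k$ types in the label of $v$.
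Hence $B-v$ costs at most $k$, and we save $1$.

If the $p$ blocks are helped by distinct colors, then~\eqref{E:basic} drops to at most $b+1$, and we are done.
Otherwise, choosing such colors greedily, we find a block for which the set $S_2$ of helping colors has $|S_2|<p$.
We work in this block from now on.
Put $S=S_0\cup S_1\cup S_2$. Then $|S|\le3p$, and all lists in the block lie in $C\cup S$.

We will color $B$ at cost at most $k+1-p$.
Coloring the rest of $H$ as in Step~3, without using the bonuses, then gives total cost at most $b+1$.

\medskip
\emph{Step 5: using divisibility.}
Choose a net of the block, a point $y$, and a line $\Lambda$ through $y$, as in Lemma~\ref{L:net}.
By~\eqref{E:err} and (N2), for each label $X$,
\begin{equation} \label{E:mean}
\E\bigl[\,|\err(y)|\cdot\mathbf 1_{\{\Lambda\text{ has label }X\}}\bigr]=O(p/M),
\qquad\text{so}\qquad \E|\err(y)|=O(p).
\end{equation}

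A \emph{stray} of $v\in B$ is a color of $L(v)\cap(C\setminus S_2)$ that is not expected at $v$.
Let $c$ be a stray of $v$, and let $X$ be the label of $v$.
Suppose that $\Lambda$ has label $X$, and that none of its points has the type of $c$ in its label.
Then $c$ is expected at all four points.
Since $c$ does not help the block, it is missing from the list of one of them.
Given $\Lambda$, the point $y$ is uniform among these four, so (N1) gives
\begin{equation} \label{E:stray}
\Pr\bigl[\Lambda\text{ has label }X\text{ and }c\in\err(y)\bigr]\ge\frac1{160M}.
\end{equation}
By~\eqref{E:mean} and~\eqref{E:stray}, each vertex of $B$ has $O(p)$ strays.

Put $\nu_i=\mu_i-\tau$. These are integers, with sum $|C|-\frac32t\le2$.
Each $v\in B$ has $s$ colors, of which all but $O(p)$ are expected.
So any $2k$ of the $\nu_i$ have sum at least $-p'$, for some $p'=O(p)$.
As $\beta$ is small, $p'<k-2$.
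Arrange the $\nu_i$ in increasing order, and consider the term in position $2k$.
If it were negative, then the first $2k$ terms would sum to at most $-2k$.
If it were positive, then all the terms would sum to at least $k-p'>2$.
So it is $0$.
Thus the negative terms sum to at least $-p'$, and the positive terms sum to at most $p'+2$.

Form $S_3$ by choosing $\nu_i$ colors of type $i$ whenever $\nu_i>0$. Then $|S_3|=O(p)$.
At each vertex, at most $2k\tau=t$ colors outside $S_3$ are expected. Since $s>t$,
every $v\in B$ with no color in $S\cup S_3$ has a stray. Choose one, and call it $c(v)$.

\medskip
\emph{Step 6: covering $B$.}
For a set $A$ of colors, let $B_A$ be the set of those $v$ with $c(v)\in A$.
Call $A$ \emph{heavy} if $\theta=|B_A|/M$ is at least $1/m$.
Let $A$ be heavy, and let $\mathcal K$ be the event that $\err(y)$ meets $A$.
Let $D(y)$ be the fraction of the $m$ lines through $y$ whose labels belong to vertices of $B_A$.
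Summing~\eqref{E:stray} over $B_A$, and using (N2) and (N3), we get
\[
\E\bigl[D(y)\mathbf 1_{\mathcal K}\bigr]\ge\frac\theta{160},
\qquad
\E\,D(y)^2\le\frac{800\,\theta}m+800\,\theta^2\le1600\,\theta^2.
\]
By the Cauchy--Schwarz inequality, $\Pr[\mathcal K]$ is at least a positive absolute constant.
So, by~\eqref{E:mean}, any family of disjoint heavy sets has $O(p)$ members.

Let $S_4$ be the set of colors $c$ for which $\{c\}$ is heavy; then $|S_4|=O(p)$.
The other colors can be grouped greedily into heavy sets $A$ with $|B_A|<2M/m$,
together with one set that is not heavy.
Hence the set $B'$ of vertices of $B$ with no color in $S\cup S_3\cup S_4$ has size $O(pM/m)$.
Since $B$ is independent, we can color $B\setminus B'$ from $S\cup S_3\cup S_4$, at cost $O(p)$.

Finally, choose a set $J$ of $k-d$ types uniformly at random.
It lies in $\binom{2k+d}{d}$ labels, and each label is equally likely to contain it.
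By~\eqref{E:d}, the expected number of vertices of $B'$ whose labels contain $J$ is
\[
\frac{|B'|}M\binom{2k+d}{d}=O\left(\frac p{\sqrt m}\right)<1.
\]
So for some $J$, every vertex of $B'$ misses a type in $J$,
and by~\eqref{E:miss} the set $B'$ costs at most $k-d$.
The total cost of $B$ is at most $k-d+O(p)$.
As $\beta$ is small compared with $\delta$, this is at most $k+1-p$, as required.
\end{proof}

\end{document}
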